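\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}{Result}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PA}{\hat{\mathcal{A}}}
\newcommand{\dnn}{{\mathcal{DNN}}}
\newcommand{\psd}{{\mathcal{S}_+}}
\newcommand{\schur}{\bullet}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\soe}{sum}

\title{Semidefinite relaxations of graph isomorphism:\\
A short proof of the algebraic characterizations}
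\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graph isomorphism game gives rise to two semidefinite relaxations of graph
isomorphism, one over the positive semidefinite cone and one over the doubly
nonnegative cone. Man\v{c}inska, Roberson and Varvitsiotis [Mathematical
Programming, 205:617--660, 2024] characterized their feasibility by isomorphisms
of partially coherent and coherent algebras, respectively. Their proof relies on
completely positive maps and on structural results about matrix $*$-algebras.
We prove both characterizations in full, using nothing beyond the spectral
theorem. One direction follows from writing a single quadratic form in two ways,
and the other from a short eigenvector computation.
\end{abstract}

\section{Introduction}

An isomorphism from a graph $G$ to a graph $H$ is a bijection $V_G\to V_H$ that
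preserves the \emph{relationship} $\rel(x,y)$ of any two vertices, which we
define to be $0$ if they are equal, $1$ if they are adjacent, and $2$ otherwise.
Atserias et al.~\cite{qiso} recast isomorphism as a nonlocal game, and
Man\v{c}inska, Roberson and Varvitsiotis~\cite{MRV} described the perfect
strategies of this game by conic programs of the following form. Given a cone of
matrices $\K$, a \emph{$\K$-isomorphism matrix} is a matrix $M\in\K$, indexed by
$V_G\times V_H$, that satisfies
\begin{align}
\sum_{h,h'\in V_H} M_{gh,g'h'}&=1 &&\text{for all } g,g'\in V_G,\label{gsums}\\
\sum_{g,g'\in V_G} M_{gh,g'h'}&=1 &&\text{for all } h,h'\in V_H,\label{hsums}\\
M_{gh,g'h'}&=0 &&\text{whenever } \rel(g,g')\ne\rel(h,h').\label{zeros}
\end{align}
When such a matrix exists, one writes $G\cong_\K H$.

Two choices of $\K$ lead to semidefinite programs: the cone $\psd$ of real
positive semidefinite (psd) matrices, and the cone $\dnn$ of psd matrices with
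nonnegative entries. Admitting complex matrices would not change the relation
$\cong_\psd$. Indeed, if $M$ is Hermitian psd and satisfies
\eqref{gsums}--\eqref{zeros}, then the same is true of its real part
$(M+\overline M)/2$.

\paragraph{Summary of results and related work.}
We give a new proof of the main result of~\cite{MRV}, which describes
$\cong_\psd$ and $\cong_\dnn$ algebraically. Let $A_G$ be the adjacency matrix of
$G$, let $J$ be the all-ones matrix, and let $\schur$ denote the Schur
(entrywise) product. Closing $\{I,J,A_G\}$ under linear combinations, matrix
products, conjugate transposes and Schur products gives the \emph{coherent
algebra} $\A_G$. If one factor of each Schur product is required to be $I$ or
$A_G$, one gets the \emph{partially coherent algebra} $\PA_G$.

\begin{result}[{\cite[Theorem 5.2]{MRV}}; Theorem~\ref{thm:psd} below]
We have $G\cong_\psd H$ exactly when some linear bijection $\PA_G\to\PA_H$ sends
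$I,J,A_G$ to $I,J,A_H$ and preserves matrix products, conjugate transposes, and
Schur products with $I$ and $A_G$.
\end{result}

\begin{result}[{\cite[Theorem 6.3]{MRV}}; Theorem~\ref{thm:dnn} below]
We have $G\cong_\dnn H$ exactly when some linear bijection $\A_G\to\A_H$ sends
$A_G$ to $A_H$ and preserves matrix products, conjugate transposes, and all
Schur products.
\end{result}

The proof in~\cite{MRV} treats $M$ as the Choi matrix of a completely positive
map. Roberson and Seppelt~\cite{RS} reuse its lemmas to handle every level of the
Lasserre hierarchy, and Kar, Roberson, Seppelt and Zeman~\cite{KRSZ} follow a
similar plan for the NPA hierarchy. We know of no earlier proof that takes a
different route. After translating \eqref{gsums}--\eqref{zeros} into properties
of maps \cite[Theorem 4.7]{MRV}, that proof rests on five auxiliary results:
\begin{enumerate}
\item[(a)] a criterion for a unital, trace-preserving, completely positive map to
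preserve matrix products \cite[Lemma 4.9]{MRV};
\item[(b)] a block decomposition of doubly stochastic matrices, used for Schur
products \cite[Lemma 6.1]{MRV};
\item[(c)] the bijections in Results 1 and 2 preserve the trace
\cite[Lemmas A.2 and A.3]{MRV};
\item[(d)] a trace-preserving $*$-isomorphism of unital matrix $*$-algebras is a
unitary conjugation \cite[Lemma A.1]{MRV};
\item[(e)] the orthogonal projection onto a unital matrix $*$-algebra is
completely positive \cite[Lemma A.4]{MRV}.
\end{enumerate}
The last two are quoted there from the literature.

Our proof needs neither the translation nor these results. In place of (a) and
(b) we use the identity
\[
\sum_{g,g',h,h'}M_{gh,g'h'}\,|X_{gg'}-Y_{hh'}|^2=\sum_k\|XK_k-K_kY\|^2,
\]
where the matrices $K_k$ hold the coordinates of Gram vectors of $M$. The pairs
$(X,Y)$ at which this form vanishes define the desired bijection: the right side
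shows that it preserves matrix products, and the left side takes care of Schur
products. In place of (c), (d) and (e) we write down the candidate matrix $M$ and
observe that each of its nonzero eigenvalues is a sum of squares.

Several ingredients have precedents. The expansion of the right side above is the
computation behind \cite[Lemma 4.9]{MRV}, which is credited there to Watrous, and
for nonnegative $M$ the left side is the usual Dirichlet form of a weighted
bipartite graph. Lupini, Man\v{c}inska and Roberson~\cite{LMR} obtain coherent
algebras and their isomorphisms from the matrices intertwined by a magic unitary,
and Paulsen and Rahaman~\cite{PR} view the Gram vectors as a ``vector
permutation'' matrix. In the converse direction, our candidate is the matrix used
in~\cite{MRV}, up to complex conjugation. We read it as the Gasch\"utz--Ikeda
averaging operator of a symmetric algebra, whose intertwining property
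\eqref{eq:intertwine} is classical, see \cite[Chapter 7]{GP}. Comparing sums of
entries by multiplying with $J$ is a variant of an argument of
Friedland~\cite{Friedland}, also used in \cite[Lemma A.3]{MRV}. What we add is
the observation that the two quadratic forms coincide, and that this identity and
the averaging operator suffice for both theorems. No result from these references
is assumed below.

\paragraph{Notation.}
Graphs are finite and simple, with nonempty vertex sets. We do not assume that
$|V_G|=|V_H|$. For complex matrices we write $\la X,Y\ra=\tr(X^\dagger Y)$ and
$\|X\|^2=\la X,X\ra$, and $\soe(X)=\la J,X\ra$ is the sum of the entries. An
\emph{algebra} is a complex subspace of square matrices closed under matrix
products. It is \emph{self-adjoint} if it is closed under $X\mapsto X^\dagger$.
The matrices
\[
A_0=I,\qquad A_1=A_G,\qquad A_2=J-I-A_G
\]
are the indicators of the three relationships in $G$, and $B_0,B_1,B_2$ are their
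counterparts for $H$.

\section{From isomorphism matrices to algebras and back}

\subsection{The quadratic form of an isomorphism matrix}

Fix an $\psd$-isomorphism matrix $M$. It is the Gram matrix of real vectors
$v_{gh}$. Let $K_k$ be the real $V_G\times V_H$ matrix whose $gh$-entry is the
$k$th coordinate of $v_{gh}$, so that
$M_{gh,g'h'}=\sum_k (K_k)_{gh}(K_k)_{g'h'}$. For $X\in\C^{V_G\times V_G}$ and
$Y\in\C^{V_H\times V_H}$ define
\begin{equation}\label{eq:Q}
Q(X,Y)=\sum_{g,g',h,h'}M_{gh,g'h'}\,|X_{gg'}-Y_{hh'}|^2 .
\end{equation}

\begin{lemma}\label{lem:identity}
For all $X$ and $Y$ we have $Q(X,Y)=\sum_k\|XK_k-K_kY\|^2$. In particular
$Q\ge0$, even if $M$ has negative entries.
\end{lemma}

\begin{proof}
Expanding the squares in \eqref{eq:Q} and using \eqref{gsums} and \eqref{hsums}
gives
\begin{equation}\label{eq:expand}
Q(X,Y)=\|X\|^2+\|Y\|^2-2\re\sum_{g,g',h,h'}M_{gh,g'h'}\overline{X_{gg'}}\,Y_{hh'}.
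\end{equation}
The $gg'$-entry of $\sum_kK_kK_k^T$ is $\sum_hM_{gh,g'h}$. By \eqref{zeros} and
\eqref{gsums}, this is $0$ if $g\neq g'$ and is $\sum_{h,h'}M_{gh,gh'}=1$ if
$g=g'$. Thus $\sum_kK_kK_k^T=I$, and in the same way \eqref{zeros} and
\eqref{hsums} give $\sum_kK_k^TK_k=I$. It follows that
$\sum_k\|XK_k\|^2=\|X\|^2$ and $\sum_k\|K_kY\|^2=\|Y\|^2$. Lastly,
\[
\sum_k\la XK_k,K_kY\ra
=\sum_k\sum_{g,h'}\Big(\sum_{g'}\overline{X_{gg'}}(K_k)_{g'h'}\Big)
\Big(\sum_h (K_k)_{gh}Y_{hh'}\Big)
=\sum_{g,g',h,h'}M_{gh,g'h'}\overline{X_{gg'}}\,Y_{hh'}.
\]
So $\sum_k\|XK_k-K_kY\|^2$ also expands to the right side of \eqref{eq:expand}.
\end{proof}

We write $X\lr Y$ when $Q(X,Y)=0$.

\begin{lemma}\label{lem:relation}
The relation $\lr$ is the graph of a linear bijection $\psi:\A_M\to\B_M$ between
subspaces $\A_M\subseteq\C^{V_G\times V_G}$ and
$\B_M\subseteq\C^{V_H\times V_H}$, and we have $I\lr I$, $J\lr J$ and
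$A_G\lr A_H$. Furthermore, if $X\lr Y$ and $X'\lr Y'$, then
\begin{enumerate}
\item[(i)] $XX'\lr YY'$ and $X^\dagger\lr Y^\dagger$;
\item[(ii)] $A_r\schur X\lr B_r\schur Y$ for $r=0,1,2$;
\item[(iii)] $X\schur X'\lr Y\schur Y'$, provided that $M$ is entrywise
nonnegative.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:identity}, $X\lr Y$ if and only if $XK_k=K_kY$ for all $k$, so
the related pairs form a vector space. By \eqref{eq:expand}, $X\lr0$ forces
$X=0$ and $0\lr Y$ forces $Y=0$. Hence this vector space is the graph of a linear
bijection between its two projections. For the pairs $(I,I)$, $(J,J)$ and
$(A_G,A_H)$, every term of \eqref{eq:Q} vanishes by \eqref{zeros}.

(i) We have $XX'K_k=XK_kY'=K_kYY'$ for all $k$. Since $M$ is symmetric,
\eqref{eq:Q} gives $Q(X^\dagger,Y^\dagger)=Q(X,Y)$.

(ii) By \eqref{zeros}, only terms with $\rel(g,g')=\rel(h,h')$ contribute to
\eqref{eq:Q}. Grouping them by this common value, we get
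\[
0=Q(X,Y)=\sum_{r=0}^2Q(A_r\schur X,\,B_r\schur Y).
\]
The three summands are nonnegative by Lemma~\ref{lem:identity}, so each is zero.

(iii) If $M$ is nonnegative, then by \eqref{eq:Q} the relation $X\lr Y$ says
precisely that $X_{gg'}=Y_{hh'}$ whenever $M_{gh,g'h'}>0$. This condition is
preserved by entrywise multiplication.
\end{proof}

\subsection{The matrix of an algebra homomorphism}

Let $\A\subseteq\C^{V_G\times V_G}$ be a self-adjoint algebra, and let
$\phi:\A\to\C^{V_H\times V_H}$ be a linear map that preserves matrix products and
conjugate transposes. Choose an orthonormal basis $E_1,\dots,E_d$ of $\A$ and set
\begin{equation}\label{eq:Mphi}
M^\phi=\sum_iE_i\otimes\overline{\phi(E_i)},\qquad\text{that is,}\qquad
M^\phi_{gh,g'h'}=\sum_i(E_i)_{gg'}\,\overline{\phi(E_i)_{hh'}}.
\end{equation}

\begin{lemma}\label{lem:positive}
The matrix $M^\phi$ does not depend on the orthonormal basis, and it is Hermitian
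psd.
\end{lemma}

\begin{proof}
Any other orthonormal basis has the form $F_j=\sum_iU_{ij}E_i$ with $U$ unitary,
and it yields the same matrix because
$\sum_jU_{ij}\overline{U_{i'j}}=\delta_{ii'}$. The orthonormal basis
$E_1^\dagger,\dots,E_d^\dagger$ yields $(M^\phi)^\dagger$, so $M^\phi$ is
Hermitian.

Regard vectors indexed by $V_G\times V_H$ as $V_G\times V_H$ matrices. Then
$M^\phi$ acts as the operator
\[
T(Z)=\sum_iE_iZ\phi(E_i)^\dagger .
\]
Given $X\in\A$, write $XE_i=\sum_jc_{ij}E_j$. As
$c_{ij}=\la E_j,XE_i\ra=\la X^\dagger E_j,E_i\ra$, we also have
$X^\dagger E_j=\sum_i\overline{c_{ij}}E_i$. Therefore
\begin{equation}\label{eq:intertwine}
X\,T(Z)=\sum_{i,j}c_{ij}E_jZ\phi(E_i)^\dagger
=\sum_jE_jZ\phi(X^\dagger E_j)^\dagger=T(Z)\,\phi(X).
\end{equation}
Now suppose that $T(Z)=\lambda Z$ with $\lambda\ne0$ and $\|Z\|=1$. Dividing
\eqref{eq:intertwine} by $\lambda$ gives $XZ=Z\phi(X)$ for all $X\in\A$. Applying
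this with $X=E_i^\dagger$, we obtain
\[
\lambda=\la Z,T(Z)\ra=\sum_i\la E_i^\dagger Z,\,Z\phi(E_i^\dagger)\ra
=\sum_i\|E_i^\dagger Z\|^2\ge0.\qedhere
\]
\end{proof}

\section{Characterizing $\psd$-isomorphism}

\subsection{Partially coherent algebras}

Call a self-adjoint algebra $\A\subseteq\C^{V_G\times V_G}$ \emph{partially
coherent for $G$} if it contains $I$ and $J$ and is closed under
$X\mapsto I\schur X$ and $X\mapsto A_G\schur X$. The smallest such algebra is
$\PA_G$.

\begin{definition}\label{def:partial}
A \emph{partial equivalence} of $G$ and $H$ is a linear bijection
$\phi:\PA_G\to\PA_H$ such that, for all $X,X'$ in its domain,
\begin{enumerate}
\item[(P1)] $\phi(XX')=\phi(X)\phi(X')$ and $\phi(X^\dagger)=\phi(X)^\dagger$;
\item[(P2)] $\phi(I)=I$, $\phi(J)=J$ and $\phi(A_G)=A_H$;
\item[(P3)] $\phi(I\schur X)=I\schur\phi(X)$ and
$\phi(A_G\schur X)=A_H\schur\phi(X)$.
\end{enumerate}
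\end{definition}

These conditions translate directly into the linear constraints on an isomorphism
matrix.

\begin{lemma}\label{lem:constraints}
Let $\A$ be partially coherent for $G$, and let $\phi:\A\to\C^{V_H\times V_H}$ be
a linear map satisfying \textup{(P1)--(P3)}. Then $M^\phi$ satisfies
\eqref{gsums}--\eqref{zeros}.
\end{lemma}

\begin{proof}
Applying $\phi$ to $JXJ=\soe(X)J$ shows that $\soe(\phi(X))=\soe(X)$ for all
$X\in\A$. Put $s_i=\soe(E_i)=\la J,E_i\ra$. Since $J\in\A$, we have
$J=\sum_i\overline{s_i}E_i$, and so
\[
\sum_{h,h'}M^\phi_{gh,g'h'}=\sum_i\overline{s_i}\,(E_i)_{gg'}=J_{gg'}=1,
\qquad
\sum_{g,g'}M^\phi_{gh,g'h'}=\sum_is_i\,\overline{\phi(E_i)_{hh'}}
=\overline{\phi(J)_{hh'}}=1.
\]

For \eqref{zeros}, note that $A_2\schur X=X-I\schur X-A_G\schur X$. Thus
$A_r\schur X\in\A$ and $\phi(A_r\schur X)=B_r\schur\phi(X)$ for all $X\in\A$ and
$r=0,1,2$. In particular, $\A$ is the orthogonal sum of the three subspaces
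$A_r\schur\A$, and we may choose the basis so that each $E_i$ lies in one of
them. If $E_i=A_r\schur E_i$, then $\phi(E_i)=B_r\schur\phi(E_i)$, so the $i$th
term of $M^\phi_{gh,g'h'}$ in \eqref{eq:Mphi} vanishes unless
$\rel(g,g')=r=\rel(h,h')$.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:psd}
We have $G\cong_\psd H$ if and only if there is a partial equivalence of $G$ and
$H$.
\end{theorem}

\begin{proof}
Let $M$ be an $\psd$-isomorphism matrix. By Lemma~\ref{lem:relation}, the spaces
$\A_M$ and $\B_M$ are partially coherent algebras for $G$ and $H$ respectively,
and the bijection $\psi:\A_M\to\B_M$ satisfies (P1)--(P3). By minimality,
$\PA_G\subseteq\A_M$ and $\PA_H\subseteq\B_M$. The image $\psi(\PA_G)$ is
partially coherent for $H$, so it contains $\PA_H$. Symmetrically,
$\psi^{-1}(\PA_H)$ contains $\PA_G$. Hence $\psi(\PA_G)=\PA_H$, and $\psi$
restricts to a partial equivalence.

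Conversely, let $\phi$ be a partial equivalence. By Lemmas~\ref{lem:positive}
and~\ref{lem:constraints}, $M^\phi$ is Hermitian psd and satisfies
\eqref{gsums}--\eqref{zeros}. Its real part is thus an $\psd$-isomorphism matrix.
\end{proof}

\section{Characterizing $\dnn$-isomorphism}

\subsection{Coherent algebras}

A self-adjoint algebra is \emph{coherent} if it contains $I$ and $J$ and is
closed under Schur products. The smallest coherent algebra containing $A_G$ is
$\A_G$, and it is clearly partially coherent for $G$.

\begin{definition}
An \emph{equivalence} of $G$ and $H$ is a linear bijection $\phi:\A_G\to\A_H$
with $\phi(A_G)=A_H$ that preserves matrix products, Schur products and conjugate
transposes.
\end{definition}

An equivalence maps the unit of each product to the corresponding unit, so
$\phi(I)=I$ and $\phi(J)=J$. Consequently, it satisfies (P1)--(P3).

We also recall why a coherent algebra $\A$ has a basis of $01$-matrices with
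disjoint supports (see e.g.~\cite{Higman}). Put two positions in the same class
if every matrix in $\A$ has equal entries at them. For distinct classes $C$ and
$C'$, a suitable matrix $\alpha X+\beta J$ with $X\in\A$ equals $1$ on $C$ and
$0$ on $C'$. The Schur product of these matrices over all $C'\ne C$ is the
indicator of $C$. So the indicators of the classes lie in $\A$, and they span it.

\subsection{The characterization}

\begin{theorem}\label{thm:dnn}
We have $G\cong_\dnn H$ if and only if there is an equivalence of $G$ and $H$.
\end{theorem}

\begin{proof}
Let $M$ be a $\dnn$-isomorphism matrix. Now all parts of Lemma~\ref{lem:relation}
apply. Thus $\A_M$ and $\B_M$ are coherent algebras containing $A_G$ and $A_H$
respectively, and $\psi$ satisfies (P1)--(P3) and preserves all Schur products.
As before, minimality gives $\A_G\subseteq\A_M$ and $\A_H\subseteq\B_M$, and then
$\psi(\A_G)\supseteq\A_H$ and $\psi^{-1}(\A_H)\supseteq\A_G$. Hence $\psi$
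restricts to an equivalence.

Conversely, let $\phi$ be an equivalence. By Lemmas~\ref{lem:positive}
and~\ref{lem:constraints}, $M^\phi$ is psd and satisfies
\eqref{gsums}--\eqref{zeros}. Let $R_1,\dots,R_d$ be a basis of $\A_G$ consisting
of $01$-matrices with disjoint supports. Each $\phi(R_i)$ is a $01$-matrix,
because $\phi(R_i)\schur\phi(R_i)=\phi(R_i\schur R_i)=\phi(R_i)$. Evaluating
\eqref{eq:Mphi} in the orthonormal basis $R_i/\|R_i\|$ gives
\[
M^\phi=\sum_i\frac{R_i\otimes\phi(R_i)}{\|R_i\|^2},
\]
which is entrywise nonnegative. So $M^\phi$ is a $\dnn$-isomorphism matrix.
\end{proof}

\begin{remark}
The applications in~\cite{MRV} also use that, for every isomorphism matrix $M$,
the (partial) equivalence is a restriction of the map $\Phi_M$ given by
$\Phi_M(X)_{hh'}=\sum_{g,g'}M_{gh,g'h'}X_{gg'}$. This too follows from our proof.
By \eqref{eq:expand},
\[
Q(X,Y)=\|X\|^2-\|\Phi_M(X)\|^2+\|Y-\Phi_M(X)\|^2,
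\]
so $Y=\Phi_M(X)$ is the unique minimizer of $Q(X,\cdot)$. As $Q\ge0$, the
relation $X\lr Y$ forces $Y=\Phi_M(X)$. Thus $\psi$ is the restriction of
$\Phi_M$ to $\A_M$.
\end{remark}

\end{document}
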